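# A short existence proof for the nonlocal Cahn–Hilliard–Navier–Stokes system with a singular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frigeri and Grasselli proved that the nonlocal Cahn–Hilliard–Navier–Stokes system with a singular potential has global weak solutions. These satisfy the strong energy inequality in three dimensions and the energy identity in two. We give a short, self-contained proof of the full theorem. It uses a single Galerkin sequence, in which the discretized unknown is the derivative of the convex part of the potential. The approximate concentrations then lie in $(-1,1)$ by construction, and their basic estimate does not involve the velocity.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain. Write $(J*f)(x)=\int_\Omega J(x-y)f(y)\,dy$ and $a=J*1$, and let $Du$ be the symmetric gradient of $u$. The system is

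$$
\begin{gathered}
\varphi_t+u\cdot\nabla\varphi=\Delta\mu,\qquad \mu=a\varphi-J*\varphi+F'(\varphi),\\
u_t-\operatorname{div}(2\nu(\varphi)Du)+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\varphi+h,\qquad \operatorname{div}u=0,
\end{gathered}
$$

with $u=0$ and $\partial_n\mu=0$ on $\partial\Omega$.

Let $H=L^2(\Omega)$ and $V=H^1(\Omega)$. Let $V_\sigma$ be the space of divergence-free fields in $H_0^1(\Omega)^d$, with norm $\|\nabla v\|$, and let $H_\sigma$ be its closure in $L^2$. Here $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and scalar product of $L^2(\Omega)$. We write $\overline f$ for the mean of $f$ and $Q=\Omega\times(0,T)$. We assume:

* **(H1)** $J\in W^{1,1}(\mathbb R^d)$ is even.
* **(H2)** $\nu$ is continuous and positive on $[-1,1]$.
* **(H3)** $F\in C^2(-1,1)$ and $F'(r)\to\pm\infty$ as $r\to\pm1$. There are $\beta\in\mathbb R$ and $c_0>0$ with $a\ge\beta$ and $F''+\beta\ge c_0$.
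* **(H4)** $h\in L^2(0,T;V_\sigma')$ for all $T>0$.

As usual, $F(\pm1)\in(-\infty,+\infty]$ denote the one-sided limits. The free energy and the total energy are

$$
E(\varphi)=\frac14\int_\Omega\!\int_\Omega J(x-y)\big(\varphi(x)-\varphi(y)\big)^2dx\,dy+\int_\Omega F(\varphi),
\qquad
\mathcal E(u,\varphi)=\frac12\|u\|^2+E(\varphi).
$$

**Theorem.** *Assume (H1)–(H4). Let $u_0\in H_\sigma$, and let $\varphi_0$ be measurable with $|\varphi_0|\le1$, $F(\varphi_0)\in L^1(\Omega)$ and $m:=\overline{\varphi_0}\in(-1,1)$. Then there is a pair $(u,\varphi)$ on $[0,\infty)$ with the following properties.*

**(i)** *For all $T>0$ and $1\le p<\infty$,*

$$
\begin{gathered}
u\in L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma),\qquad u_t\in L^{4/d}(0,T;V_\sigma'),\\
\varphi\in C([0,T];L^p(\Omega))\cap L^2(0,T;V),\qquad \varphi_t\in L^2(0,T;V'),\\
|\varphi|<1\ \text{ a.e. in }Q,\qquad \mu:=a\varphi-J*\varphi+F'(\varphi)\in L^2(0,T;V).
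\end{gathered}
$$

**(ii)** *We have $u(0)=u_0$, $\varphi(0)=\varphi_0$, and $\overline{\varphi(t)}=m$ for all $t$. For a.e. $t$ and all $\psi\in V$, $v\in V_\sigma$,*

$$
\langle\varphi_t,\psi\rangle+(\nabla\mu-\varphi u,\nabla\psi)=0,\tag{1}
$$

$$
\langle u_t,v\rangle+(2\nu(\varphi)Du,Dv)+((u\cdot\nabla)u,v)=\langle h-\varphi\nabla\mu,v\rangle.\tag{2}
$$

**(iii)** *For $s=0$ and for a.e. $s>0$, and for all $t\ge s$,*

$$
\mathcal E(u(t),\varphi(t))+\int_s^t\Big(2\|\sqrt{\nu(\varphi)}Du\|^2+\|\nabla\mu\|^2\Big)
\le\mathcal E(u(s),\varphi(s))+\int_s^t\langle h,u\rangle.\tag{3}
$$

*If $d=2$, equality holds for all $0\le s\le t$. Thus $\mathcal E(u,\varphi)$ is locally absolutely continuous, and*

$$
\frac{d}{dt}\mathcal E(u,\varphi)+2\|\sqrt{\nu(\varphi)}Du\|^2+\|\nabla\mu\|^2=\langle h,u\rangle .
$$

This contains Theorem 1 of Frigeri and Grasselli [FG], the existence theorem on which their study of attractors rests. They write $F=F_1+F_2$ with $F_2\in C^2([-1,1])$ and $F_1''\ge\alpha$. Their assumptions (A1), (A2), (A8) give (H1), (H2), (H4). Their (A6) and (A7) give (H3) with $c_0=\alpha+\beta+\min F_2''$. Their conclusion $\varphi\in L^\infty(0,T;L^{2+2q}(\Omega))$ is part of (i) for every $q$. We do not use their conditions (A3)–(A5) on the derivatives of $F_1$ up to order $2+2q$.

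## 2. Earlier proofs and what is new

### Earlier proofs

The proof in [FG] replaces $F_1$ near $\pm1$ by Taylor polynomials of degree $2+2q$. It solves the regularized system by the theorem of Colli, Frigeri and Grasselli [CFG], which is itself proved by a Galerkin limit followed by an approximation of the initial datum. A further limit removes the regularization. Inequality (3) requires a lemma from [FG2] and convergence of the approximate potential energies. The two-dimensional identity uses a chain rule from [CKRS]. Frigeri [F] later extended existence to unmatched densities and variable mobility, again by regularizing the potential.

The simplest route I know in the literature replaces the Taylor polynomials by the Yosida approximation, as in Gal, Giorgini and Grasselli [GGG]. This is now the standard method for the nonlocal Cahn–Hilliard equation (see [GST]), and it already avoids conditions on higher derivatives of $F$. For a prescribed velocity, [GGGP, Theorem 4.1] gives well-posedness and the energy identity in two dimensions. Abels and Terasawa [AT] recently treated a prescribed $L^2$ velocity and a different class of kernels, by regularizing the potential and then discretizing in time.

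All these constructions have at least two stages. One first solves a problem with a regular potential, whose solution need not lie in $[-1,1]$. One then proves uniform estimates and takes another limit.

### What is new

The contribution is the proof, which is simpler in four respects.

1. **There is one approximating sequence.** It solves an ordinary differential equation. No existence theorem for a regular potential, or for either subsystem, is used.
2. **The bound $|\varphi_n|<1$ holds by construction.** This makes the coupling terms elementary to estimate. General initial data are handled by one convexity inequality.
3. **The estimates decouple.** One test function bounds $\varphi_n$ and $\mu_n$ independently of the velocity. The velocity then solves a Navier–Stokes scheme whose force is already bounded. Gronwall's lemma is not needed.
4. **No convergence of approximate free energies is needed.** The free energy of the limit satisfies an exact identity, also for $d=3$. Adding Leray's inequality for the velocity gives (3). The required chain rule is proved below.

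### Credit for the ingredients

Taking the derivative of a convex function as the unknown goes back at least to Alt and Luckhaus [AL]. It is the basis of the boundedness-by-entropy method [BDPS, J], which has a stabilized Galerkin version for cross-diffusion systems [BPS]. A related substitution appears in [GZ] for a nonlocal model with degenerate mobility. Lemma 1(c) adapts the mean-value argument of [KNP], and Lemma 2 is a case of the known chain rule for convex functionals (compare [CKRS]). I have not found the present argument in the literature on this system.

### Standard tools

We use the Poincaré–Wirtinger inequality, the chain rule for Lipschitz functions of $H^1$ functions, and Carathéodory's existence and continuation theorem for ordinary differential equations. We also use the following textbook facts [LM, T]. In (T2) and (T3), $(X,Y)$ is either $(V,H)$ or $(V_\sigma,H_\sigma)$.

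* **(T1)** For $u,v\in V_\sigma$ we have $2\|Du\|^2=\|\nabla u\|^2$ and $((u\cdot\nabla)u,v)=-(u\otimes u,\nabla v)$. The last expression vanishes for $v=u$. Ladyzhenskaya's inequality gives $\|u\otimes u\|\le C\|u\|^{2-d/2}\|\nabla u\|^{d/2}$.
* **(T2)** (Aubin–Lions.) For $r>1$, the space $L^2(0,T;X)\cap W^{1,r}(0,T;X')$ embeds compactly in $L^2(0,T;Y)$.
* **(T3)** The space $W(X):=L^2(0,T;X)\cap H^1(0,T;X')$ embeds continuously in $C([0,T];Y)$ and contains $C^1([0,T];X)$ as a dense subspace. Its elements satisfy $\frac d{dt}\|z\|^2=2\langle z_t,z\rangle$.

## 3. Proof of the theorem

### Step 1. Change of unknown

Put

$$
G(r)=F(r)+\frac\beta2r^2,\qquad Lf=(a-\beta)f-J*f .
$$

Then

$$
\mu=G'(\varphi)+L\varphi,\qquad E(\varphi)=\int_\Omega G(\varphi)+\frac12(L\varphi,\varphi).
$$

By (H3), $G'$ is a bijection from $(-1,1)$ onto $\mathbb R$. Its inverse $\gamma$ satisfies

$$
\gamma\in C^1(\mathbb R),\qquad |\gamma|<1,\qquad 0<\gamma'\le 1/c_0,\qquad \gamma(\pm\infty)=\pm1 .
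$$

Let $\Gamma$ be a primitive of $\gamma$. Adding a constant to $F$, we may assume that $\min G=G(\gamma(0))=0$.

By (H1), $a\in W^{1,\infty}(\Omega)$ with $|\nabla a|\le\|\nabla J\|_{L^1}$. The operator $L$ is bounded and symmetric on $H$. It is also bounded on $V$, since

$$
\nabla Lf=(a-\beta)\nabla f+f\nabla a-\nabla J*f.\tag{4}
$$

**Lemma 1.** *Let $w\in V$, $\varphi=\gamma(w)$ and $\mu=w+L\varphi$. The following hold with $C$ depending only on $\Omega,J,F,\beta,m$.*

* **(a)** $\|\varphi\|_V+\|\mu\|_V\le C(1+\|w\|_V)$.
* **(b)** $(\nabla\mu-\varphi v,\nabla w)\ge\frac12\|\nabla w\|^2-C$ *for every $v\in V_\sigma$.*
* **(c)** *If $\overline\varphi+\varepsilon\overline w=m$ for some $\varepsilon\ge0$, then $\|w\|_V\le C(1+\|\nabla w\|)$.*

*Proof.* (a) The function $\gamma$ is bounded and Lipschitz, and $L$ is bounded on $V$.

(b) We have $(\varphi v,\nabla w)=(v,\nabla\Gamma(w))=0$. Since $(a-\beta)\gamma'(w)\ge0$ and $|\varphi|<1$, formula (4) gives, pointwise,

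$$
\nabla\mu\cdot\nabla w\ge|\nabla w|^2-2\|\nabla J\|_{L^1}|\nabla w|\ge\tfrac12|\nabla w|^2-2\|\nabla J\|_{L^1}^2 .
$$

(c) Let $\delta=(1-|m|)/2>0$. Since $\gamma(\pm\infty)=\pm1$, we have $\delta|r|-C\le r(\gamma(r)-m)$ for all $r\in\mathbb R$. Hence

$$
\delta\|w\|_{L^1}-C\le(w,\varphi-m)=(w-\overline w,\varphi-m)-\varepsilon|\Omega|\,\overline w^{\,2}\le2\|w-\overline w\|_{L^1}.
$$

The Poincaré–Wirtinger inequality now bounds $|\overline w|$, and then $\|w\|_V$, by $C(1+\|\nabla w\|)$. ∎

### Step 2. The Galerkin scheme

Let $V_n$ be the span of the first $n$ eigenfunctions of the Neumann Laplacian, whose eigenvalues are $0=\lambda_1<\lambda_2\le\cdots$. Note that $1\in V_n$. Let $U_n$ be the span of the first $n$ eigenfunctions of the Stokes operator. The $L^2$-orthogonal projections $P_n$ onto $V_n$ and $\Pi_n$ onto $U_n$ are also orthogonal in $V$ and $V_\sigma$, respectively.

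Define

$$
B_n:V_n\to V_n,\qquad B_n(w)=P_n\gamma(w)+\frac wn .
$$

This is the gradient of the strongly convex function $w\mapsto\int_\Omega\Gamma(w)+\frac1{2n}\|w\|^2$ on $V_n$. It is therefore a bijection with Lipschitz inverse.

We seek $y_n(t)\in V_n$ and $u_n(t)\in U_n$ with $y_n(0)=P_n\varphi_0$ and $u_n(0)=\Pi_nu_0$. Writing

$$
w_n=B_n^{-1}(y_n),\qquad\varphi_n=\gamma(w_n),\qquad\mu_n=w_n+L\varphi_n,\qquad f_n=h-\varphi_n\nabla\mu_n,
$$

we require, for all $\psi\in V_n$ and $v\in U_n$,

$$
(y_n',\psi)+(\nabla\mu_n-\varphi_nu_n,\nabla\psi)=0,\tag{5}
$$

$$
(u_n',v)+(2\nu(\varphi_n)Du_n,Dv)-(u_n\otimes u_n,\nabla v)=\langle f_n,v\rangle.\tag{6}
$$

By construction, $|\varphi_n|<1$ and $G'(\varphi_n)=w_n\in V_n$. In particular, $G'(\varphi_n)$ is an admissible test function.

Equations (5)–(6) form an ordinary differential equation for $(y_n,u_n)$. Since $\gamma$, $\gamma'$ and $\nu$ are bounded and continuous, its right-hand side is a continuous function of $(y_n,u_n)$ plus a locally integrable function of $t$. So it has an absolutely continuous local solution, which can be continued as long as it stays bounded.

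### Step 3. Estimates

Fix $T>0$. Until global existence is established, we work on the part of $[0,T]$ where the solution exists. Constants depend neither on that interval nor on $n$.

**The concentration.** Let

$$
\Phi_n=\int_\Omega G(\varphi_n)+\frac1{2n}\|w_n\|^2\ \ge0 .
$$

Since $G'(\varphi_n)=w_n\in V_n$, we have $\Phi_n'=(\varphi_n'+w_n'/n,\,w_n)=(y_n',w_n)$. Taking $\psi=w_n$ in (5) and using Lemma 1(b) gives

$$
\Phi_n'+\tfrac12\|\nabla w_n\|^2\le C.\tag{7}
$$

The initial condition says that $P_n(\varphi_0-\varphi_n(0))=w_n(0)/n$. By convexity of $G$,

$$
\int_\Omega G(\varphi_0)\ge\int_\Omega G(\varphi_n(0))+\big(w_n(0),\varphi_0-\varphi_n(0)\big)
=\int_\Omega G(\varphi_n(0))+\frac1n\|w_n(0)\|^2\ge\Phi_n(0).
$$

Thus (7) bounds $\sup_t\Phi_n$ and $\int\|\nabla w_n\|^2\,dt$. Taking $\psi=1$ in (5) gives $\overline{\varphi_n}+\overline{w_n}/n=\overline{y_n}=m$. By Lemma 1(c) and (a), and because $y_n=P_n\varphi_n+w_n/n$,

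$$
w_n,\ \varphi_n,\ \mu_n,\ y_n\quad\text{are bounded in }L^2(0,T;V).\tag{8}
$$

**The velocity.** By (8) and $|\varphi_n|<1$, the force $f_n$ is bounded in $L^2(0,T;V_\sigma')$. Taking $v=u_n$ in (6) gives

$$
\frac12\|u_n(t)\|^2+2\int_s^t\|\sqrt{\nu(\varphi_n)}Du_n\|^2=\frac12\|u_n(s)\|^2+\int_s^t\langle f_n,u_n\rangle.\tag{9}
$$

Take $s=0$ and use $\min\nu>0$, (T1) and Young's inequality. This shows that

$$
u_n\quad\text{is bounded in }L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma).\tag{10}
$$

For fixed $n$, the bound on $\Phi_n$ bounds $\sup_t\|w_n\|$, and hence $\sup_t\|y_n\|$. Together with (10), this shows that the Galerkin solution is global.

**Time derivatives.** By (10) and (T1), $u_n\otimes u_n$ is bounded in $L^{4/d}(0,T;L^2)$. Testing (5) with $P_n\psi$ and (6) with $\Pi_nv$, for $\psi\in V$ and $v\in V_\sigma$, gives

$$
\|y_n'\|_{V'}\le\|\nabla\mu_n\|+\|u_n\|,\qquad
\|u_n'\|_{V_\sigma'}\le C\|\nabla u_n\|+\|u_n\otimes u_n\|+\|f_n\|_{V_\sigma'} .
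$$

So $y_n'$ is bounded in $L^2(0,T;V')$, and $u_n'$ is bounded in $L^{4/d}(0,T;V_\sigma')$.

### Step 4. The limit

By Step 3, (T2) and a diagonal argument, there is a subsequence such that, for every $T$,

$$
y_n\rightharpoonup\varphi\ \text{ in }W(V),\qquad
u_n\rightharpoonup u\ \text{ in }L^2(0,T;V_\sigma)\cap W^{1,4/d}(0,T;V_\sigma'),
$$

and both sequences converge strongly in $L^2(Q)$. Moreover,

$$
\|\varphi_n-y_n\|\le\|\varphi_n-P_n\varphi_n\|+\tfrac1n\|w_n\|\le\lambda_{n+1}^{-1/2}\|\nabla\varphi_n\|+\tfrac1n\|w_n\| .
$$

By (8), it follows that $\varphi_n\to\varphi$ in $L^2(Q)$ and weakly in $L^2(0,T;V)$. Passing to a further subsequence, we may assume that $\varphi_n\to\varphi$ a.e., and that $u_n(s)\to u(s)$ in $H_\sigma$ for a.e. $s$.

**Values at fixed times.** Evaluation at time $t$ is a bounded linear map from the two spaces above into $V'$ and $V_\sigma'$. Hence, for every $t$, we have $y_n(t)\rightharpoonup\varphi(t)$ in $V'$ and $u_n(t)\rightharpoonup u(t)$ in $V_\sigma'$. This gives the initial conditions and $\overline{\varphi(t)}=m$. By (10), we also have $u_n(t)\rightharpoonup u(t)$ in $H_\sigma$ for every $t$, and $u\in L^\infty(0,T;H_\sigma)$.

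**The singular term.** By Fatou's lemma and (8),

$$
\int_Q\liminf_n|G'(\varphi_n)|^2\le\liminf_n\int_Q|w_n|^2<\infty .
$$

Since $|G'(r)|\to\infty$ as $|r|\to1$, this forces $|\varphi|<1$ a.e. in $Q$. Therefore $w_n=G'(\varphi_n)\to G'(\varphi)$ a.e., and by (8) also weakly in $L^2(0,T;V)$. Consequently,

$$
\mu_n\rightharpoonup G'(\varphi)+L\varphi=\mu\quad\text{in }L^2(0,T;V).
$$

By (T3), $\varphi\in C([0,T];H)$. So $|\varphi(t)|\le1$ for every $t$, and hence $\varphi\in C([0,T];L^p(\Omega))$ for all finite $p$. This proves (i).

**The equations.** Weak convergence in $L^2(Q)$ is preserved under multiplication by uniformly bounded functions that converge a.e. Thus

$$
\varphi_nu_n,\qquad\varphi_n\nabla\mu_n,\qquad\nu(\varphi_n)Du_n,\qquad\sqrt{\nu(\varphi_n)}Du_n\tag{11}
$$

converge weakly in $L^2(Q)$ to the same expressions without the index $n$. Also, $u_n\otimes u_n\to u\otimes u$ in $L^1(Q)$, and hence weakly in $L^{4/d}(0,T;L^2)$.

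For fixed $\psi\in V_k$ and $v\in U_k$, every term of (5) and (6) therefore converges in the sense of distributions in $t$. The spaces $\bigcup_kV_k$ and $\bigcup_kU_k$ are dense in $V$ and $V_\sigma$. So (1) and (2) hold as identities in $V'$ and $V_\sigma'$ for a.e. $t$. This proves (ii).

### Step 5. The energy

**Lemma 2.** *Let $\varphi\in W(V)$ satisfy $|\varphi|<1$ a.e., $w:=G'(\varphi)\in L^2(0,T;V)$ and $E(\varphi(0))<\infty$. Then, for every $t\in[0,T]$,*

$$
E(\varphi(t))=E(\varphi(0))+\int_0^t\langle\varphi_t,w+L\varphi\rangle .
$$

*Proof.* Let $g_k:\mathbb R\to[-k,k]$ be the Lipschitz function that equals $G'$ on $[\gamma(-k),\gamma(k)]$ and is constant on each side of this interval. Put

$$
G_k(r)=\int_{\gamma(0)}^rg_k,\qquad E_k(z)=\int_\Omega G_k(z)+\frac12(Lz,z).
$$

The functional $E_k$ is $C^1$ on $H$. So, for $z\in C^1([0,T];V)$,

$$
E_k(z(t))=E_k(z(0))+\int_0^t\langle z_t,g_k(z)+Lz\rangle.\tag{12}
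$$

By (T3), choose such functions $z_j$ converging to $\varphi$ in $W(V)$, and hence in $C([0,T];H)$. The functions $g_k(z_j)+Lz_j$ are bounded in $L^2(0,T;V)$ and converge to $g_k(\varphi)+L\varphi$ in $L^2(Q)$. They therefore converge weakly in $L^2(0,T;V)$, while $(z_j)_t\to\varphi_t$ strongly in $L^2(0,T;V')$. Thus (12) holds for $z=\varphi$.

Now let $k\to\infty$. The truncations $g_k(\varphi)=\max(-k,\min(w,k))$ converge to $w$ in $L^2(0,T;V)$. Also, $0\le G_k\uparrow G$ on $[-1,1]$, and $|\varphi(t)|\le1$ for every $t$. Monotone convergence gives $E_k(\varphi(t))\to E(\varphi(t))$ for every $t$. ∎

Apply Lemma 2 to our solution and take $\psi=\mu$ in (1). For $d=2,3$ and all $0\le s\le t$, we obtain

$$
E(\varphi(t))+\int_s^t\|\nabla\mu\|^2=E(\varphi(s))+\int_s^t(\varphi\nabla\mu,u).\tag{13}
$$

Next, let $s$ be a time at which $u_n(s)\to u(s)$ in $H_\sigma$. This includes $s=0$ and a.e. $s>0$. Fix any $t\ge s$. The right-hand side of (9) converges, because $u_n\to u$ strongly in $L^2(Q)$ and weakly in $L^2(0,T;V_\sigma)$, while $\varphi_n\nabla\mu_n$ converges weakly in $L^2(Q)$. On the left we use $u_n(t)\rightharpoonup u(t)$, the last convergence in (11), and weak lower semicontinuity of norms. The result is

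$$
\frac12\|u(t)\|^2+2\int_s^t\|\sqrt{\nu(\varphi)}Du\|^2\le\frac12\|u(s)\|^2+\int_s^t\langle h,u\rangle-\int_s^t(\varphi\nabla\mu,u).\tag{14}
$$

Adding (13) and (14) gives (3).

If $d=2$, then $u\in W(V_\sigma)$ by (i). Taking $v=u$ in (2) and using (T1) and (T3) shows that (14) is an equality for all $0\le s\le t$. Hence so is (3). This proves (iii) and completes the proof of the theorem. ∎

**Remark.** The term $w/n$ in $B_n$ makes $B_n$ surjective and prevents blow-up of $w_n$ for fixed $n$. It corresponds to the stabilization terms of [J, BPS]. It also links the scheme to the standard method, since $(\gamma+\mathrm{id}/n)^{-1}$ is the Yosida approximation of $G'$. Here the term enters the equations only under the time derivative and disappears in the Galerkin limit itself. The relation $w_n=G'(\varphi_n)$ holds with the original singular potential throughout.
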